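\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\id}{\mathfrak}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbf P}
\newcommand{\Af}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\hilb}{\mathcal H\mathrm{ilb}}
\newcommand{\hilbp}{\hilb^n_{p(z)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thA}{Theorem A}
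\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Borel-fixed points and the birational type\\ of components of Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lella and Roggero proved that a component of a Hilbert scheme is rational if it is smooth, or smooth at a segment ideal. We remove the smoothness hypothesis: the degree of irrationality of any component is at most its multiplicity at a double-generic initial ideal, and is strictly smaller unless the tangent cone is supported on a linear space. The formal singularity at that point determines the component up to birational equivalence. We then show that these statements fail at other Borel-fixed points. Every variety over the algebraic closure of the prime field is stably birational to a component that is smooth at a strongly stable ideal.
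\end{abstract}

\section{Introduction}

This paper studies how much of the birational geometry of a component $H$ of $\hilbp$ can be read at a single Borel-fixed point. We work over an algebraically closed field $k$ of any characteristic, and components carry their reduced structure.

Our starting point is \cite[Theorem C]{LR}. Using the positive grading on Gr\"obner strata, Lella and Roggero prove that $H$ is rational if it is smooth, or if it is smooth at a segment ideal. In particular the Reeves--Stillman component is rational. Bertone, Cioffi and Roggero unify these criteria. For each term ordering they consider the initial ideal of a general point of $H$, the \emph{double-generic initial ideal} of $H$. It is Borel-fixed, and $H$ is rational if it is smooth there \cite[Theorem 6.10]{BCR}. Every segment ideal lying on $H$ is a point of this kind.

Some hypothesis is needed for rationality. There are components dominating moduli spaces of curves of large genus, and Farkas, Pandharipande and Sammartano \cite{FPS} found such components even in Hilbert schemes of points. Our first result applies to all components. Write $\irr(H)$ for the least degree of a dominant rational map $H\dashrightarrow\PP^{\dim H}$.

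\begin{thA}
Let $H$ be a component of $\hilbp$, let $\id j$ be its double-generic initial ideal for any term ordering, and let $e$ be the multiplicity of $H$ at $\id j$.
\begin{enumerate}[i)]
\item $\irr(H)\leqslant e$.
\item $\irr(H)\leqslant e-1$, unless the tangent cone of $H$ at $\id j$ is supported on a linear space.
\end{enumerate}
In particular, $H$ is rational if $\id j$ is a smooth point, or a double point whose tangent cone is not supported on a linear space.
\end{thA}

The criteria of \cite{LR,BCR} are the case $e=1$. When the type of the singularity is known one can say more, whatever its multiplicity.

\begin{thB}
Let $H$ and $\id j$ be as above. If $\widehat{\mathcal O}_{H,\id j}$ is isomorphic to the completion of a positively graded domain $R'$, then $\id j$ has an open neighbourhood in $H$ isomorphic to $\Spec R'$. Moreover $H$ is:
\begin{enumerate}[i)]
\item rational, if its singularity at $\id j$ is toric, or is that of a cone over a rational variety times an affine space;
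\item unirational, if its singularity at $\id j$ is the quotient of a vector space by a finite linear group;
\item rationally connected, if $k=\mathbb C$ and $H$ is klt at $\id j$.
\end{enumerate}
\end{thB}

Both theorems also hold with $H$ replaced by its normalization, which has a single point over $\id j$.

One would like to use an arbitrary Borel-fixed point in place of $\id j$. These points can be listed from $p(z)$ alone, whereas recognizing $\id j$ requires global knowledge of $H$. The simplest statement of this kind would be that a component which is smooth at some Borel-fixed point is rational. We show that this hypothesis puts no restriction at all on the stable birational type.

\begin{thC}
Let $Y$ be a variety defined over the algebraic closure of the prime field of $k$. There are integers $n,\ell,M$, a component $H$ of the Hilbert scheme of $\ell$ points in $\PP^n$, and a strongly stable ideal $\id j\in H$ such that:
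\begin{enumerate}[i)]
\item $H$ is smooth at $\id j$;
\item $H$ is birational to $Y\times\PP^M$;
\item the Hilbert scheme is smooth at a general point of $H$.
\end{enumerate}
\end{thC}

Every component is defined over the algebraic closure of the prime field, so no larger class of stable birational types is possible. Strongly stable ideals are Borel-fixed in every characteristic. Item i) concerns the variety $H$, as in \cite[Theorem 6.10]{BCR}; other components may pass through $\id j$.

The construction of \cite{FPS} uses the local retractions of \cite{J2}. These give a dominant map from a component, but no control of that component at a Borel-fixed point. We describe the component explicitly instead. The variety $Y$ is encoded in a configuration of points and lines by von Staudt's method, familiar from the universality theorems of Mn\"ev and Vakil \cite{V}. To recognize components we use trivial negative tangents, following \cite{IE,J1}. The last step makes a monomial point strongly stable by repeatedly moving it onto a blow-up and pushing it down.

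\medskip
After fixing notation in \S\,\ref{s:not}, we prove Theorem A in \S\,\ref{s:mult} and Theorem B in \S\,\ref{s:formal}. In \S\,\ref{s:tnt} we carry out a tangent space computation that is needed twice. In \S\,\ref{s:mon} we obtain Theorem C with a monomial ideal in place of a strongly stable one, and in \S\,\ref{s:borel} we complete its proof. Examples and open questions are in \S\,\ref{s:ex}.

\section{Notation}\label{s:not}

\begin{enumerate}
\item Varieties are irreducible and reduced. A component is \emph{generically reduced} if the ambient scheme is smooth at its general point.

\item A \emph{positively graded domain} is a finitely generated domain $R=\bigoplus_{i\geqslant0}R_i$ with $R_0=k$. We call its degrees \emph{weights}. Multiplicity, tangent cone and completion refer to the \emph{vertex} $R_{>0}$. The Hilbert series of a graded module $F$ is $h_F(t)$, regarded as a function on $0<t<1$.

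\item $S=k[x_1,\dots,x_n]$, $\m=(x_1,\dots,x_n)$, and $\hilb^\ell(\Af^n)$ is the Hilbert scheme of ideals of colength $\ell$ in $S$. Its tangent space at $I$ is $\Hom(I,S/I)$. This space is graded if $I$ is homogeneous, and in flat families of homogeneous ideals the dimension of each graded piece is upper semicontinuous.

\item A monomial ideal $I\subset S$ is \emph{$m$-stable} if $x_ju\in I$ implies $x_iu\in I$ for all monomials $u$ and all $i<j\leqslant m$. Every monomial ideal is $1$-stable, and $n$-stable means strongly stable.

\item\label{n:fibre} We use the following standard fact. Let $f$ be a proper morphism from a variety $P$. If the scheme-theoretic fibre through $x\in P$ is the reduced point $x$, then $f$ is a closed immersion over a neighbourhood of $f(x)$. Hence $f$ identifies neighbourhoods of $x$ in $P$ and of $f(x)$ in the variety $f(P)$.
\end{enumerate}

\section{Multiplicity bounds the degree of irrationality}\label{s:mult}

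We first recall the open Gr\"obner stratum of a component \cite{LR,BCR}.

\begin{prop}\label{p:chart}
The double-generic initial ideal $\id j$ of $H$ has an open neighbourhood $\Spec R$ in $H$, where $R$ is a positively graded domain with vertex $\id j$.
\end{prop}

\begin{proof}
Embed $H$ in the Grassmannian of subspaces of $k[X_0,\dots,X_n]_r$, where $r$ is the Gotzmann number. Order the Pl\"ucker coordinates lexicographically by means of the term ordering $\prec$. The largest one not vanishing identically on $H$ is indexed by the monomials $X^{\gamma_i}$ of $\id j_r$. Let $U\subset H$ be the affine open set where it is nonzero.

A point of $U$ has a unique basis $X^{\gamma_i}+\sum_{X^\alpha\notin\id j}C_{i\alpha}X^\alpha$. By maximality, $C_{i\alpha}=0$ on $U$ if $X^\alpha\succ X^{\gamma_i}$. Choose $\omega\in\mathbb Z^{n+1}$ inducing $\prec$ in degree $r$. The corresponding one-parameter group preserves $U$. It gives each remaining coordinate $C_{i\alpha}$ the positive weight $\omega\cdot(\gamma_i-\alpha)$.
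\end{proof}

Let now $R$ be any positively graded domain of dimension $D\geqslant1$, and put
\[
v(R)=\lim_{t\to1}(1-t)^Dh_R(t).
\]
For a transcendence basis $\sigma\subset R$ made of homogeneous elements, let $w(\sigma)$ be the product of their weights and let $\delta(\sigma)=[\Frac R:k(\sigma)]$.

\begin{lemma}\label{l:vol}
We have $\delta(\sigma)\leqslant w(\sigma)v(R)$. The inequality is strict if $R$ is not integral over $k[\sigma]$.
\end{lemma}

\begin{proof}
Let $P=k[\sigma]$. Choose a basis of $\Frac R$ over $k(\sigma)$ made of homogeneous elements $b_i\in R$, of weights at most $c_0$. The free module $F=\bigoplus Pb_i\subset R$ satisfies $\lim(1-t)^Dh_F(t)=\delta(\sigma)/w(\sigma)$. This gives the inequality.

Suppose that $y\in R_c$ is not integral over $P$. The coefficients of its minimal polynomial are homogeneous fractions, and one of them has a pole along a homogeneous prime element $f\in P$. So $y$ is not integral over the local ring $P_{(f)}$.

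Put $F_j=F+yF+\dots+y^jF$. For $j\geqslant 1$ the localization of $F_j/F_{j-1}$ at $(f)$ is nonzero, since otherwise $y$ would preserve the localization of $F_{j-1}$. Hence the class of some $y^jb_i$ in this quotient has annihilator contained in $(f)$. It follows that
\[
h_R(t)-h_F(t)\ \geqslant\ \sum_{j\geqslant1}t^{jc+c_0}\,h_{P/(f)}(t).
\]
The right side has a pole of order $D$ at $t=1$, so the inequality is strict.
\end{proof}

\begin{theorem}\label{t:mult}
If $R$ has multiplicity $e$, there is a homogeneous transcendence basis $\sigma$ with $\delta(\sigma)\leqslant e$. If the tangent cone is not supported on a linear space, there is one with $\delta(\sigma)<e$.
\end{theorem}

\begin{proof}
Let $y_1,\dots,y_N$ be minimal homogeneous generators of $R$. The ideal of the tangent cone in $k[y_1,\dots,y_N]$ is homogeneous both for weight and for ordinary degree. Take a monomial initial ideal of it. The monomials outside this ideal form a basis of the coordinate ring of the tangent cone, and therefore, weight by weight, a basis of $R$.

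Take a Stanley decomposition of this basis, that is, a partition into finitely many sets $u\cdot\{\text{monomials in }\tau\}$, where $u$ is a monomial and $\tau\subset\{y_1,\dots,y_N\}$. Each $\tau$ is algebraically independent in $R$. Counting by ordinary degree shows that exactly $e$ of the sets have $|\tau|=D$, say those with $\tau_1,\dots,\tau_e$. Counting by weight then gives $v(R)=\sum_{i=1}^e1/w(\tau_i)$.

Choose a transcendence basis $\sigma\subset\{y_1,\dots,y_N\}$ greedily, in order of increasing weight. Then $w(\sigma)\leqslant w(\tau_i)$ for all $i$, so
\begin{equation}\label{e:bound}
\delta(\sigma)\leqslant w(\sigma)v(R)\leqslant e.
\end{equation}

For the second assertion we may assume, by Lemma \ref{l:vol}, that $R$ is integral over $k[\sigma]$. Let $R^a$ be the subalgebra generated by the $y_i$ of weight at most $a$. By the greedy choice, the part $\sigma_{\leqslant a}$ of $\sigma$ of weight at most $a$ is a transcendence basis of $R^a$. An element of $R^a$ has the same minimal polynomial over $k(\sigma_{\leqslant a})$ as over $k(\sigma)$. Hence $R^a$ is integral over $k[\sigma_{\leqslant a}]$, for every $a$.

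Consequently the zero set $Z_a$ of $\sigma_{<a}$ in $\Spec R^a$ is also the zero set of all the $y_i$ of weight less than $a$. It is an ordinary cone in the affine space whose coordinates are the $y_i$ of weight $a$. It has pure dimension $d_a$, the number of elements of weight $a$ in $\sigma$.

Let $g$ be a form in these coordinates vanishing on $Z_a$. In $R^a$, a power of $g$ is a combination of monomials of the same weight, each involving a generator of weight less than $a$. Such monomials have larger ordinary degree than that power. So $g$ vanishes on the support of the tangent cone, which therefore lies in $\prod_aZ_a$. Both have dimension $D$. By hypothesis, then, some $Z_a$ is not a linear space.

Choose a smooth point $q$ of this $Z_a$ and a point $p\in Z_a$ outside the linear space $T_qZ_a$. Choose $d_a$ linear forms that vanish at $p$ and are independent on $T_qZ_a$. Let $\sigma'$ be obtained from $\sigma$ by substituting these forms for its elements of weight $a$.

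For the map on $\Spec R^a$ defined by $\sigma'_{\leqslant a}$, the point $q$ is isolated in its fibre. Thus $\sigma'_{\leqslant a}$ is a transcendence basis of $R^a$, and $\sigma'$ is one of $R$. The fibre over the origin contains the line through $p$, so $R^a$ is not integral over $k[\sigma'_{\leqslant a}]$. By the remark on minimal polynomials, $R$ is not integral over $k[\sigma']$. Since $w(\sigma')=w(\sigma)$, Lemma \ref{l:vol} and \eqref{e:bound} give $\delta(\sigma')<e$.
\end{proof}

Theorem A follows from Proposition \ref{p:chart} and Theorem \ref{t:mult}, the case $\dim H=0$ being trivial. The normalization of a positively graded domain is again one. So this proof, and that of the next section, apply equally to the normalization of $H$.

\section{The singularity determines the open stratum}\label{s:formal}

In \cite{LR} rationality comes from the fact that a positively graded ring with regular completion is a polynomial ring. The next lemma extends this fact. Its method, conjugacy of tori in the automorphism group of a singularity, is classical; see \cite{HaM}.

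\begin{lemma}\label{l:formal}
Positively graded domains $R,R'$ with isomorphic completions are isomorphic as $k$-algebras.
\end{lemma}

\begin{proof}
Identify both completions with a local ring $(A,\id n)$. The gradings give two actions $\lambda,\lambda'$ of $\mathbb G_m$ on $A$. For $i\geqslant2$ their images generate a connected closed subgroup $G_i$ of $\operatorname{Aut}(A/\id n^i)$. The maps $G_{i+1}\to G_i$ are surjective with unipotent kernel.

We construct compatible maximal tori $T_i,T_i'$ of $G_i$ containing the images of $\lambda,\lambda'$, and compatible $g_i\in G_i$ with $g_iT_i'g_i^{-1}=T_i$. For $i=2$ use the conjugacy of maximal tori. Given the data at level $i$, let $B$ be the identity component of the preimage of $T_i$. It is solvable, and its unipotent radical maps trivially to $G_i$. Let $T_{i+1}$ be a maximal torus of $B$ containing the image of $\lambda$, and choose $T'_{i+1}$ likewise. Any lift of $g_i$ conjugates $T'_{i+1}$ to a maximal torus of $B$. Correcting the lift by an element of the unipotent radical of $B$ gives $g_{i+1}$.

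In the limit we obtain an automorphism $g$ of $A$ such that $g\lambda'g^{-1}$ commutes with $\lambda$. The eigenspaces of $\lambda$ in $A$ are the finite-dimensional spaces $R_j$. Each is therefore spanned by eigenvectors of $g\lambda'g^{-1}$, so $R\subset g(R')$. The opposite inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion follows from Proposition \ref{p:chart} and Lemma \ref{l:formal}. The singularities in i) and ii) have positively graded models, which are respectively rational and unirational.

For iii) we use a theorem of Hacon and McKernan \cite{HM}: the fibres of a projective birational morphism onto a complex klt variety are rationally chain connected. Let $U=\Spec R$ be the neighbourhood of Proposition \ref{p:chart}. It is klt, since every orbit of $\mathbb G_m$ has the vertex in its closure. Let $W\to\Proj R$ be a projective resolution, so that $U$ is birational to $W\times\Af^1$.

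The weighted blow-up $\Proj\bigoplus_jR_{\geqslant j}\to U$ maps to $\Proj R$, and its fibre over the vertex surjects onto $\Proj R$. After a further blow-up it maps to $W$, and the fibre over the vertex surjects onto $W$. Thus $W$ is rationally chain connected. Being smooth and projective, it is rationally connected.
\end{proof}

\section{Ideals with trivial negative tangents}\label{s:tnt}

The ideal constructed below is a monomial ideal plus one socle element, a device taken from \cite{J1}. For ideals between $\m^3$ and $\m^2$, results of this kind go back to \cite{IE,Sh}.

\begin{lemma}\label{l:tnt}
Fix $d\geqslant3$ and $\epsilon>0$. There is $\kappa>0$ such that the following holds for all large $n$. Let $\Gamma$ be a graph on the variables of $S$, with a colour in $\mathbb Z/d$ assigned to each variable. Assume that every set of at most $3d$ variables has at least $\epsilon n$ common neighbours of each colour. Let $\id a$ be generated by the products of two distinct non-adjacent variables. Then there is a homogeneous ideal $I$ containing all $x_i^d$ such that
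\[
\id a+\m^{d+1}\subset I\subset\id a+\m^d,\qquad \dim(S/I)_d\geqslant\kappa n^d,
\]
and $\Hom(I,S/I)_{<0}$ is spanned by the partial derivatives $\partial_1,\dots,\partial_n$.
\end{lemma}

\begin{proof}
Call a monomial \emph{free} if it is not in $\id a$. Its colour is the sum of the colours of its factors.

\medskip\noindent\textbf{Step 1: a random choice.}
Give each free monomial of degree $d$ and colour $1$ a label $0$, $1$ or $2$, uniformly and independently. Let $\cN$ be the set of those labelled $1$ or $2$, and $\cR$ the set of those labelled $2$. Let $\cA$ be the set of all monomials of degree $d$ outside $\cN$.

Two elements of $\cN$ are \emph{$j$-similar} if they have the same exponent of $x_j$ and their factors have the same multiset of colours. A \emph{$j$-step} goes from $\mu x_l\in\cN$ to $\mu x_i\in\cN$, provided that $\mu x_j\in\cA$. With probability tending to $1$ the following hold.
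\begin{enumerate}[(a)]
\item Let $\mu\ne\nu$ be monomials of degree $d-1$ with $\mu$ free, and let $r\in\{1,2\}$. For at least $\epsilon n/10$ indices $i$, the monomial $\mu x_i$ has label $r$ and $\nu x_i\in\cA$.
\item Any two $j$-similar monomials, equal or not, are joined by chains of $j$-steps to a common element of $\cR$ that is $j$-similar to both.
\end{enumerate}
There are polynomially many conditions, so it suffices that each fail with probability exponentially small in $n$.

In (a), at least $\epsilon n-2d$ variables $x_i\nmid\mu\nu$ make $\mu x_i$ free of colour $1$. They succeed independently, each with probability at least $1/9$. Chernoff's bound applies.

In (b), write the monomials as $x_j^{d-m}p_1\cdots p_m$ and $x_j^{d-m}q_1\cdots q_m$, where $p_t,q_t\neq x_j$ are variables of the same colour. A product of $d$ variables of one colour has colour $0$. So we may assume that $p_1$ and $x_j$ have different colours. Choose new, pairwise adjacent variables $z_1,\dots,z_m$, adjacent to all factors of the two monomials, with $z_t$ of the colour of $p_t$. Replace $p_t$, respectively $q_t$, by $z_t$ for $t=1,\dots,m$ in turn.

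We ask that all the new monomials have label $2$ and that all the replacements be $j$-steps. For $t=1$ the condition $\mu x_j\in\cA$ holds because of the colours. The other conditions concern at most $4d$ monomials, all divisible by $z_1$. They are compatible: the monomials required to be in $\cR$ have $x_j$-exponent $d-m$, and those required to be in $\cA$ have $x_j$-exponent $d-m+1$. So they hold with probability at least $3^{-4d}$. We can choose $\lfloor\epsilon n/2d\rfloor$ disjoint tuples $(z_t)$, and they give independent trials. This proves (b).

Fix a labelling satisfying (a) and (b), and put
\[
I'=\id a+(\cA),\qquad B=S/I',\qquad s=\sum_{a\in\cR}a,\qquad I=I'+(s).
\]
If all the divisors of degree $d$ of a monomial of degree $d+1$ have the same colour, then all its variables have the same colour, and these divisors have colour $0$. Hence $S_{d+1}=S_1\cA$. Also $x_i^d\in\cA$. The set $\cN$ is a basis of $B_d$. There are at least $(\epsilon n)^{d-1}/(d-1)!$ free monomials of degree $d-1$, so (a) gives the bound on $\dim(S/I)_d$. By (a) and the hypothesis on $\Gamma$, the algebra $B$ has no socle in degrees less than $d$.

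\medskip\noindent\textbf{Step 2: the monomial relations.}
Let $\varphi\in\Hom(I,S/I)_{-1}$. If $x_ia=x_ja'$ with $a,a'\in\cA$, then $x_i\varphi(a)-x_j\varphi(a')\in B_d$ is a multiple of $s$. It is zero, because by (a) some term of $s$ is prime to $x_ix_j$. So $\psi(x_ia)=x_i\varphi(a)$ defines a linear map $\psi\colon S_{d+1}\to B_d$ lifting $\varphi$.

We claim that each free monomial $\mu$ occurring in $\varphi(a)$, for $a\in\cA$, divides $a$. Otherwise some $x_j$ has a larger exponent in $a$ than in $\mu$. Choose such a triple $(a,\mu,j)$ with the exponent of $x_j$ in $\mu$ minimal. By (a) there is $i\ne j$ with $\mu x_i\in\cN$ and $a'=ax_i/x_j\in\cA$. Then $\mu x_i$ occurs in $x_j\varphi(a')$. So $x_j$ divides $\mu$, and $\mu x_i/x_j$ occurs in $\varphi(a')$. This contradicts minimality.

Thus $\psi(b)$ involves only divisors of $b$, for every monomial $b$ of degree $d+1$. So $\psi$ is determined by the numbers
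\[
c(a,j)=\text{the coefficient of $a$ in }\psi(x_ja),\qquad a\in\cN.
\]
If $\mu x_j\in\cA$ and $\mu x_l\in\cN$, then $c(\mu x_l,j)$ is the coefficient of $\mu$ in $\varphi(\mu x_j)$. Hence $c(\cdot,j)$ is unchanged by $j$-steps. By (b), it agrees on $j$-similar monomials.

\medskip\noindent\textbf{Step 3: the relations involving $s$.}
We have $\psi(x_is)=x_i\varphi(s)+\lambda_is$ for some $\lambda_i\in k$. For $\varphi=\partial_j$ we get $\psi=\partial_j$, so $\lambda_j=1$ and the other $\lambda_i$ vanish. Subtracting $\sum\lambda_j\partial_j$ from $\varphi$, we may assume that $\psi(x_is)=x_i\varphi(s)$ for all $i$.

We prove $c(a,j)=0$ by induction on the exponent of $x_j$ in $a$. By (b) we may take $a\in\cR$. If $x_j\nmid a$, then $c(a,j)$ is the coefficient of $a$ in $\psi(x_js)=x_j\varphi(s)$, which is zero.

If $a=\mu x_j$, choose $i$ such that $\mu x_i$ has label $1$. The coefficients of $\mu x_j$ in $\psi(x_js)$ and of $\mu x_i$ in $\psi(x_is)$ both equal the coefficient of $\mu$ in $\varphi(s)$. Therefore
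\[
\sum_{l:\ \mu x_l\in\cR}c(\mu x_j,l)=\sum_{l:\ \mu x_l\in\cR}c(\mu x_i,l).
\]
The index $l=j$ occurs in these sums and $l=i$ does not. Since $x_i$ and $x_j$ have the same colour, $\mu x_j$ and $\mu x_i$ are $l$-similar for $l\ne i,j$. So $c(\mu x_j,j)=c(\mu x_i,j)$, which vanishes by induction.

Thus $\psi=0$. As $B$ has no socle in degrees less than $d$, the map $\varphi$ vanishes on $I_d$, and then in all lower degrees. Since $I$ is generated in degrees at most $d$, we get $\varphi=0$.

\medskip\noindent\textbf{Step 4: lower degrees.}
If $\varphi$ has degree $-2$, then $x_i\varphi=\sum_j\lambda_{ij}\partial_j$. Given $i$ and $j$, take a free squarefree monomial $\mu x_j\in\cA$ with $\mu$ prime to $x_i$. Evaluating on it and comparing coefficients of $\mu$ gives $\lambda_{ij}=0$. So $\m\varphi=0$. Then $\varphi=0$, because $S/I$ has no socle in degrees at most $d-2$. Descending induction gives $\m\varphi=0$, and hence $\varphi=0$, in all lower degrees.
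\end{proof}

\section{Components that are smooth at a monomial ideal}\label{s:mon}

Fix $Y$ as in Theorem C, and let $V_0=\langle e_1,e_2,e_3\rangle$ be a three-dimensional vector space.

\begin{defin}
A \emph{configuration} is a finite bipartite graph $\cE$ whose two classes of vertices are called points and lines. The projective scheme $\Conf(\cE)$ parameterizes families $y=(L_v)_{v\in\cE}$ of subspaces of $V_0$, of dimension $1$ for points and $2$ for lines, with an inclusion for each edge.
\end{defin}

\begin{lemma}\label{l:conf}
There are a configuration $\cE$, a generically reduced component $C$ of $\Conf(\cE)$ birational to $Y\times\Af^8$, and a smooth point $y_0$ of $C$ at which all the $L_v$ are coordinate subspaces. Each $\langle e_i\rangle$ is among these subspaces.
\end{lemma}

\begin{proof}
We may assume that $Y\subset\Af^r$ is smooth, closed, and contains the origin. The ideal of the reduced union of its Galois conjugates is generated by polynomials $f_\nu$ with integer coefficients and no constant term. Define $\mathcal Y\subset\Af^{r+2}$, with coordinates $b,c,u_1,\dots,u_r$, by the polynomials $f_\nu(bcu)/c$.

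Over $bc\ne0$, the scheme $\mathcal Y$ is the product of that union with $\mathbb G_m^2$. So the closure $Y'$ of $Y\times\mathbb G_m^2$ is a generically reduced component of $\mathcal Y$. It contains the plane $u=0$. Let $g_\nu$ be local equations of $Y$ at the origin with independent linear parts. The functions $g_\nu(bcu)/bc$ define a smooth germ which contains the germ of $Y'$ and has the same dimension. Hence $Y'$ is smooth at the origin. (It is a base change of the deformation to the normal cone.)

To realize $\mathcal Y$, start with three points $E_1,E_2,E_3$ and the three lines joining them. For the moment fix $E_i=\langle e_i\rangle$. A \emph{register of type $ij$} is a point required to lie on the line $E_iE_j$. We work on the open set where it has the form $\langle e_i+pe_j\rangle$, and call $p$ its value. The point $E_i$ serves as a register of value $0$.

Let $\{i,j,l\}=\{1,2,3\}$, and take registers of types $ij,jl,il,il$ with values $p,q,\rho,\rho'$. Adjoin the three joining lines
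\[
\langle e_i+\rho e_l,\ e_j+qe_l\rangle,\qquad\langle e_i+pe_j,\ e_l\rangle,\qquad\langle e_i+\rho'e_l,\ e_j\rangle,
\]
and a point lying on all three. The last two lines force this point to be $\langle e_i+pe_j+\rho'e_l\rangle$. Scheme-theoretically, the only effect is to impose the equation $\rho'=\rho+pq$. We can therefore create a register of type $il$ with value $\rho\pm pq$.

Introduce registers $u_1,\dots,u_r$ of type $12$, a register $b$ of type $23$ and a register $c$ of type $31$. From a register $p$ of type $12$ we obtain $pb$ of type $13$. Using $cu_\alpha$, of type $32$, we then obtain $(pb)(cu_\alpha)$ of type $12$. Hence we can accumulate each $f_\nu(bcu)/c$, monomial by monomial, in a register of type $13$. We set its value to zero by requiring it to lie on $E_1E_2$.

Finally let the $E_i$ be the columns of a matrix in the open set $\Omega\subset\Af^6$ of invertible matrices with diagonal entries $1$. This identifies $\Omega\times\mathcal Y$ with an open subscheme of $\Conf(\cE)$. Take for $C$ the closure of $\Omega\times Y'$, and $y_0=(1,0)$.
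\end{proof}

We next embed $\cE$ in a rigid graph. Add a vertex $0$ and a set $\cB$ of $N$ vertices, divided into three equal colour classes. Join vertices of $\cB$ to one another with probability $1/2$, and to vertices of $\cE\cup\{0\}$ with probability $1/4$, independently. For large $N$ the following hold with probability close to $1$.
\begin{itemize}
\item[(G1)] For any set of at most nine vertices and any subset of it, at least $4^{-10}N$ other vertices of $\cB$ of each colour are adjacent to the members of the subset and to no other member of the set.
\item[(G2)] Each vertex of $\cB$ has more than $0.45N$ neighbours in $\cB$. Each other vertex has fewer than $0.3N$.
\item[(G3)] The graph induced on $\cB$ has no nontrivial automorphism.
\end{itemize}
The first two follow from Chernoff's bound. The third is the theorem of Erd\H os and R\'enyi that almost all graphs are asymmetric \cite{ER}. Fix such a graph, with $N$ large.

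Let $S$ be the polynomial ring in $e_1,e_2,e_3$ and variables $z_v$ for $v\in\cE\cup\cB$. Each variable $a$ lies over a vertex $\bar a$, namely $\bar e_i=0$ and $\bar z_v=v$. For $v\in\cB$ put $L_v=0$ if $v$ is adjacent to $0$, and $L_v=V_0$ otherwise. For $y\in C$ define
\[
Q_y=\langle z_vz_w: v\neq w\text{ non-adjacent}\rangle+\sum_vz_vL_v\ \subset S_2,\qquad A_y=S/(Q_y).
\]
Let $T'$ be the torus scaling the $z_v$. The $T'$-weight spaces of $A_y$ are the spaces $z^\alpha\operatorname{Sym}(V_0/\sum_{\alpha_v>0}L_v)$, where the support of $\alpha$ is a clique. On a clique the $L_v$ form a chain, so their sum has constant dimension. Thus the $A_y$ form a flat family over $C$.

The space $Q_0:=Q_{y_0}$ is spanned by the non-edges of a graph $\Gamma$ on the variables. By (G1), $\Gamma$ satisfies the hypothesis of Lemma \ref{l:tnt} for $d=3$, with any colours on the variables not indexed by $\cB$.

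Put $G=\GL(S_1)$, $L=\GL(V_0)\times T'$ and $P=G\times^LC$. This is a Zariski locally trivial bundle over the rational variety $G/L$, with fibre $C$. It is smooth at $p_0=[1,y_0]$. The formula $\Phi[g,y]=gQ_y$ defines a morphism from $P$ to a Grassmannian of subspaces of $S_2$.

\begin{lemma}\label{l:branch}
$\Phi$ maps a neighbourhood of $p_0$ isomorphically onto a neighbourhood of $Q_0$ in $\overline{\Phi(P)}$.
\end{lemma}

\begin{proof}
Only diagonal matrices, acting as derivations, preserve $Q_0$. As $Q_0$ is monomial, it suffices to check that $a'\partial_a$ does not preserve it, for distinct variables $a,a'$. If $\bar a\ne\bar a'$, apply it to $az_v$, where $v\in\cB$ is adjacent to $\bar a'$ and not to $\bar a$. If $a=e_i$ and $a'=e_j$, apply it to $e_iz_v$, where $L_v=\langle e_i\rangle$.

It follows that $d\Phi$ is injective at $p_0$. Indeed, the tangent vectors $a'\partial_a$ to $G/L$ have independent images of nonzero $T'$-weight, and $T_{y_0}C$ injects into the part of weight zero.

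Extend $\Phi$ to a projective compactification of $P$. By Notation \ref{n:fibre}, it remains to show that $p_0$ is the only point over $Q_0$. Let $[g,y]$ be a $k((t))$-point of $P$ such that $gQ_y$ tends to $Q_0$. We must show that it tends to $p_0$.

The projectors of the decomposition $gV_0\oplus\bigoplus_v\langle gz_v\rangle$ preserve $gQ_y$ as derivations. Suppose that one of them has a pole. Its leading coefficient is then a nonzero matrix of square zero which preserves $Q_0$, and this is impossible. So the projectors are regular at $t=0$, and their limits are diagonal.

After modifying $(g,y)$ by an element of $L(k((t)))$, we may therefore assume that $g$ tends to a permutation matrix $\pi$. Since $C$ is projective, $y$ tends to some $y_1$, and $\pi Q_{y_1}=Q_0$. So $Q_{y_1}$ is monomial, and $\pi$ is an isomorphism of the two graphs on the variables. By (G2) it preserves $\cB$, and by (G3) it fixes $\cB$ pointwise. By (G1), distinct vertices have distinct sets of neighbours in $\cB$. Hence $\pi\in L$ and $\pi y_1=y_0$, that is, $[\pi,y_1]=p_0$.
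\end{proof}

Let $\cT_y$ be the space of linear maps $\varphi\colon Q_y\to(A_y)_2$ such that $\sum l_i\varphi(q_i)=0$ in $(A_y)_3$ whenever $\sum l_iq_i=0$ with $l_i\in S_1$ and $q_i\in Q_y$. The following computation is a simple case of the first-order deformation theory of Stanley--Reisner rings \cite{AC}.

\begin{lemma}\label{l:deg0}
For general $y\in C$ we have $\dim\cT_y\leqslant\dim P$.
\end{lemma}

\begin{proof}
An element of $T'$-weight zero kills the generators $z_vz_w$. It sends $z_vl$ to $z_v\varphi_v(l)$, for some $\varphi_v\in\Hom(L_v,V_0/L_v)$. For an edge $L_v\subset L_w$ of $\cE$, the relation $z_w(z_vl)=z_v(z_wl)$ shows that $\varphi_v$ and $\varphi_w$ agree on $L_v$ modulo $L_w$. So the part of weight zero embeds in $T_y\Conf(\cE)$, which has dimension $\dim C$ for general $y$.

By semicontinuity it now suffices to show that the part of $\cT_{y_0}$ of nonzero $T'$-weight is spanned by the $\dim G/L$ derivations $a'\partial_a$ with $\bar a\ne\bar a'$. Let $\varphi\neq0$ be an element of this part that is homogeneous for the full diagonal torus. Suppose that $\varphi(ab)$ is a nonzero multiple of $a'b'\notin Q_0$, where $a,b,a',b'$ are variables. Since $\bar a\ne\bar b$ and the $T'$-weight is nonzero, we may assume $\bar a\notin\{\bar a',\bar b'\}$.

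By (G1) there is a new variable $z$ adjacent to $a'$ and $b'$ but not to $a$. The relation $z\varphi(ab)=b\varphi(az)$ forces $b\in\{a',b'\}$, say $b=b'$. So $\varphi$ has the multidegree of $a'/a$. It kills the generators prime to $a$, and $\varphi(ax)=\theta_xa'x$ for each generator $ax$, with $\theta_x\in k$.

Let $ax,ax'$ be generators with $a'x,a'x'\notin Q_0$. Choose a new variable $z$ adjacent to $x,x',a'$ but not to $a$. The relation $z\varphi(ax)=x\varphi(az)$ gives $\theta_x=\theta_z$, and likewise $\theta_{x'}=\theta_z$. Hence $\varphi$ is a multiple of $a'\partial_a$.
\end{proof}

\begin{prop}\label{p:mon}
Some $\hilb^\ell(\Af^n)$ has a generically reduced component that is smooth at a monomial ideal and birational to the product of $Y$ with an affine space.
\end{prop}

\begin{proof}
Apply Lemma \ref{l:tnt} to $\Gamma$ with $d=3$. Let $h$ be the codimension in $S_3$ of the cubics of the resulting ideal. As $N$ is large, $h>6\dim S_2$. By Lemma \ref{l:branch}, $Q_0$ has a smooth open neighbourhood $\mathcal Q$ in $\overline{\Phi(P)}$ that $\Phi$ identifies with an open subset of $P$. On $\mathcal Q$ the dimension of $S_1Q$ is constant.

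Consider the subspaces of $\m^2/\m^4=S_2\oplus S_3$ whose projection $Q$ to $S_2$ lies in $\mathcal Q$, and whose intersection $U$ with $S_3$ contains $S_1Q$ and has codimension $h$. They define ideals of $S$ and form a smooth locally closed subvariety $\cF$ of the Hilbert scheme. Indeed, $\cF$ is a vector bundle with fibre $\Hom(Q,S_3/U)$ over a Grassmann bundle over $\mathcal Q$. It contains a monomial ideal $I_0$ lying over $Q_0$.

Translation gives an injective proper map $\Af^n\times\overline{\cF}\to\hilb^\ell(\Af^n)$. Let $X$ be its image. The map is unramified at $(0,I_0)$: a first-order translation keeping $I_0$ inside $\m^2$ is trivial, since every variable divides a squarefree monomial of $Q_0$. By Notation \ref{n:fibre}, $X$ is smooth at $I_0$ and has the required birational type.

It remains to find $I\in X$ with $\dim\Hom(I,S/I)\leqslant\dim X$. Take $I=Q_y\oplus U\oplus\m^4$ with $(y,U)$ general. The negative part has dimension at most $n$, by semicontinuity from the ideal of Lemma \ref{l:tnt}. The positive part embeds in $\Hom(Q_y,S_3/U)$.

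Let $\varphi$ have degree $0$. A $T'$-homogeneous linear relation $\sum l_iq_i=0$ involves at most three variables $z_u,z_v,z_w$ besides $V_0$. So $\sum l_i\varphi(q_i)\in(A_y)_3$ lies both in $U/S_1Q_y$ and in $(V_0+\langle z_u,z_v,z_w\rangle)(A_y)_2$. There are finitely many spaces of the second kind, each of dimension less than $h$. A general $U/S_1Q_y$ meets them trivially. Hence $\varphi|_{Q_y}\in\cT_y$. The maps $\varphi$ vanishing on $Q_y$ embed in $\Hom(U/S_1Q_y,S_3/U)$.

By Lemma \ref{l:deg0}, the tangent space therefore has dimension at most
\[
n+\dim P+\dim\Hom(U/S_1Q_y,S_3/U)+\dim\Hom(Q_y,S_3/U)=\dim X.\qedhere
\]
\end{proof}

\section{From monomial to Borel-fixed ideals}\label{s:borel}

In a chart of the blow-up of the origin, replacing $x_j$ by $x_i$ means multiplying by the coordinate $x_i/x_j$. Every ideal on the chart is stable under this operation. To bring such an ideal back to the Hilbert scheme of $\Af^n$, we add a fat point at the centre of the blow-up.

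\begin{prop}\label{p:step}
Let $X$ be a generically reduced component of $\hilb^\ell(\Af^n)$ that is smooth at an $m$-stable ideal $K$, with $m<n$. There is a generically reduced component of some $\hilb^{\ell'}(\Af^{n'})$ that is birational to the product of $X$ with an affine space and smooth at an $m'$-stable ideal, where $n'-m'=n-m-1$.
\end{prop}

\begin{proof}
\textbf{Step 1: adding variables.}
The subschemes of $\Af^1\times\Af^n$ that embed in $\Af^n$ under the projection form an open subscheme of $\hilb^\ell(\Af^{n+1})$. They are graphs of functions, so this open subscheme is a vector bundle over $\hilb^\ell(\Af^n)$. We may thus replace $X$ by the closure of its preimage, and $K$ by $K+(x)$, where the new variable $x$ is placed first. This increases $n$ and $m$ by one and leaves $\ell$ unchanged.

Put $d=\max(\ell,3)$. After adding enough variables, we may assume that $x_1\in K$ and that Lemma \ref{l:tnt} applies to the complete graph with a balanced colouring, with $\kappa n^d\geqslant\ell$. It gives an ideal $W+\m^{d+1}$ with $W\subset S_d$. The dimension $w$ of $W$ satisfies
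\[
n\leqslant w\leqslant\dim S_d-\ell .
\]
The tangent space at this ideal has dimension at most $n+\dim\Hom(W,S_d/W)$. So the translates of all the ideals $W+\m^{d+1}$ with $\dim W=w$ fill a generically reduced component $\mathcal G$.

Let $X'$ be the closure of the set of disjoint unions of a member of $\mathcal G$ and a member of $X$. At a disjoint union the Hilbert scheme is \'etale locally a product. Hence $X'$ is a generically reduced component.

\medskip\noindent\textbf{Step 2: moving $X$ to the blow-up.}
Whether $Z\subset\Af^n$ belongs to $X$ depends only on the abstract scheme $Z$. Indeed, the pairs formed by $Z\in X$ and an embedding $Z\to\Af^n$ make up an open subset of a vector bundle over $X$. Its image in the Hilbert scheme is irreducible and contains $X$, so it equals $X$.

Let $\pi\colon\BB\to\Af^n$ be the blow-up of the origin, with exceptional divisor $E$. Let $X_\BB\subset\hilb^\ell(\BB)$ be the closure of the set of members of $X$ that avoid the origin. Let $U\simeq\Af^n$ be the chart of $\BB$ with coordinates
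\[
u_{m+1}=x_{m+1},\qquad u_i=x_i/x_{m+1}\quad(i\neq m+1).
\]
A subscheme of $U\setminus E$ belongs to $X$ in the coordinates $x$ if and only if it does in the coordinates $u$. Such subschemes are dense in both copies of $X$. So $X_\BB\cap\hilb^\ell(U)$ is the copy of $X$ in the coordinates $u$. In particular, $X_\BB$ is smooth at the subscheme $Z_0\subset U$ defined by $K(u)$.

\medskip\noindent\textbf{Step 3: parameterizing $X'$.}
For $Z\in X_\BB$ put
\[
I^{[j]}(Z)=H^0(\BB,\mathcal I_Z(-jE))\ \subset\ H^0(\BB,\mathcal O(-jE))=\m^j .
\]
The bundle $\mathcal O(-E)$ is very ample, and the ideal of a subscheme of length $\ell$ in a projective space is $\ell$-regular. So for $j\geqslant\ell$ the ideal $I^{[j]}(Z)$ has colength $\ell$ in $\m^j$ and generates $\mathcal I_Z(-jE)$. Thus $I^{[d]}(Z)/I^{[d+1]}(Z)$ is the fibre of a vector bundle of rank $\dim S_d$ on $X_\BB$.

Let $\mathcal P$ be its Grassmann bundle of $w$-dimensional subspaces. The points of $\mathcal P$ are pairs $(Z,I)$ with
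\[
I^{[d+1]}(Z)\subset I\subset I^{[d]}(Z),\qquad\dim I/I^{[d+1]}(Z)=w.
\]
Each such $I$ is an ideal, because $\m I^{[d]}(Z)\subset I^{[d+1]}(Z)$. Define
\[
\Psi\colon\Af^n\times\mathcal P\to\hilb^{\ell'}(\Af^n)
\]
by sending $(p,Z,I)$ to the translate by $p$ of the subscheme defined by $I$. This translate contains $p$ and the points of $p+\pi(Z)$. So $\Psi$ is proper, by the valuative criterion. If $Z$ avoids $E$, the ideals $I$ are exactly the intersections of the ideal of $Z$ with the ideals $W+\m^{d+1}$. Hence the image of $\Psi$ is $X'$.

\medskip\noindent\textbf{Step 4: the special point.}
The ideal $I^{[j]}(Z_0)$ is spanned by the monomials $f\in\m^j$ such that $f/x_{m+1}^j\in K(u)$. It is $(m+1)$-stable. For exchanges among $x_1,\dots,x_m$ this is the hypothesis on $K$. Replacing $x_{m+1}$ by $x_i$ multiplies $f/x_{m+1}^j$ by $u_i$.

The ideal $I^{[d]}(Z_0)$ contains at least $\dim S_d-\ell\geqslant w$ monomials of degree $d$. Let $W_0$ be spanned by the $w$ lexicographically largest of them, and put
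\[
J=W_0+I^{[d+1]}(Z_0).
\]
Then $(Z_0,J)\in\mathcal P$, the ideal $J$ is $(m+1)$-stable, and $J\cap\m^{d+1}=I^{[d+1]}(Z_0)$. Since $u_1\in K(u)$ and $w\geqslant n$, the space $W_0$ contains $x_1^{d-1}S_1$.

We claim that the fibre of $\Psi$ over $J$ is the reduced point $(0,Z_0,J)$. Let $(p,Z,I)$ be a point of this fibre with values in $\Lambda=k$ or $\Lambda=k[\varepsilon]/(\varepsilon^2)$. Since $J$ is supported at the origin, $p=0$ in the first case and $p=\varepsilon v$ in the second.

In the second case, the inclusion $I\subset\m^d\otimes\Lambda$ says that the directional derivative $\partial_v$ kills $W_0$. Applying it to the monomials $x_1^{d-1}x_i$ gives $v_i=0$ for $i>1$, and $(d-1)v_1=dv_1=0$. So $p=0$ in both cases, and $I=J\otimes\Lambda$. Then
\[
I^{[d+1]}(Z)\subset(J\cap\m^{d+1})\otimes\Lambda=I^{[d+1]}(Z_0)\otimes\Lambda .
\]
The quotients of $\m^{d+1}\otimes\Lambda$ by the two sides are free of rank $\ell$, so the two sides are equal. The right side cuts out $Z_0\times\Spec\Lambda$, which therefore contains $Z$. As they have the same length, they coincide. This proves the claim.

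By Notation \ref{n:fibre}, $\Psi$ identifies a neighbourhood of the smooth point $(0,Z_0,J)$ with a neighbourhood of $J$ in $X'$. So $X'$ is smooth at $J$ and birational to $\Af^n\times\mathcal P$, hence to the product of $X$ with an affine space.
\end{proof}

\begin{proof}[Proof of Theorem C]
Start with the component of Proposition \ref{p:mon}, whose monomial point is $1$-stable. Apply Proposition \ref{p:step} until $m=n$. We obtain a generically reduced component of some $\hilb^\ell(\Af^n)$, birational to $Y\times\PP^M$ and smooth at a strongly stable ideal $J$. Let $H$ be its closure in the Hilbert scheme of $\PP^n$, with the homogenizing variable placed last. The saturated ideal of the point $J$ has the same monomial generators as $J$, so it is strongly stable.
\end{proof}

\section{Examples and questions}\label{s:ex}

In this section $k=\mathbb C$. If $Y$ is a smooth projective curve, then $\irr(Y\times\PP^M)$ is the gonality of $Y$. Indeed, a map $Y\times\PP^M\dashrightarrow\PP^{M+1}$ of degree $\delta$ gives a non-constant map $\PP^{M+1}\dashrightarrow\operatorname{Sym}^\delta Y$, whose image lies in a linear system.

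\begin{example}
Apply Theorem C to a curve of gonality $\gamma\geqslant2$. The component $H$ is smooth at a strongly stable ideal. By Theorems A and B, at each of its double-generic initial ideals it has multiplicity at least $\gamma$ and is not klt. In particular, $\irr(H)$ is not bounded by any function of the multiplicity at an arbitrary Borel-fixed point.
\end{example}

\begin{example}
Theorem \ref{t:mult} is sharp for graded domains. The cone over a smooth plane curve of degree $e\geqslant3$ has multiplicity $e$ and degree of irrationality $e-1$. The surface $z^2=x^6+y^6$ is a double point whose tangent cone is a double plane. It is ruled over a curve of genus $2$, so the exception for linear tangent cones is needed.
\end{example}

We do not know whether these cones occur, up to smooth factors, at double-generic initial ideals. So we do not claim that Theorem A is sharp for Hilbert schemes when $e>1$. We also do not know whether a component that is normal at every point can be irrational.

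\begin{thebibliography}{99}
\bibitem{AC} K. Altmann, J. A. Christophersen, \emph{Cotangent cohomology of Stanley--Reisner rings}, Manuscripta Math. 115 (2004).
\bibitem{BCR} C. Bertone, F. Cioffi, M. Roggero, \emph{Double-generic initial ideal and Hilbert scheme}, arXiv:1503.03768.
\bibitem{ER} P. Erd\H os, A. R\'enyi, \emph{Asymmetric graphs}, Acta Math. Acad. Sci. Hungar. 14 (1963).
\bibitem{FPS} G. Farkas, R. Pandharipande, A. Sammartano, \emph{Irrational components of the Hilbert scheme of points}, arXiv:2405.11997.
\bibitem{HM} C. D. Hacon, J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007); arXiv:math/0504330.
\bibitem{HaM} H. Hauser, G. M\"uller, \emph{Algebraic singularities have maximal reductive automorphism groups}, Nagoya Math. J. 113 (1989).
\bibitem{IE} A. Iarrobino, J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. 36 (1978).
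\bibitem{J1} J. Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J. London Math. Soc. 100 (2019); arXiv:1710.06124.
\bibitem{J2} J. Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. 220 (2020).
\bibitem{LR} P. Lella, M. Roggero, \emph{Rational components of Hilbert schemes}, arXiv:0903.1029.
\bibitem{Sh} I. R. Shafarevich, \emph{Deformations of commutative algebras of class $2$}, Algebra i Analiz 2 (1990).
\bibitem{V} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).
\end{thebibliography}

\end{document}
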